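# Pruning a Lévy tree: a short proof by potential measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abraham, Delmas and Voisin proved that a Lévy tree pruned at marks on its skeleton and nodes is again a Lévy tree. Their proof rests on a special Markov property and a martingale problem. We give a short proof, in the same generality, that uses neither. Together with its local time at the root, the pruned exploration process has independent stationary increments in a semigroup. Such a process is determined by its potential measure, and this measure is found by thinning one Poisson process.

## 1. The theorem

### The exploration process

Let
$$\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda\ell}-1+\lambda\ell)\,\pi(d\ell),$$
where $\alpha,\beta\ge0$ and $\int(\ell\wedge\ell^2)\,\pi(d\ell)<\infty$. Let $X$ be the Lévy process with $\mathbb E e^{-\lambda X_t}=e^{t\psi(\lambda)}$. As in [ADV], we assume that $X$ has infinite variation: $\beta>0$ or $\int_{(0,1)}\ell\,\pi(d\ell)=\infty$. Put
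$$\Delta_r=X_r-X_{r-},\qquad I^r_t=\inf_{[r,t]}X,\qquad I_t=\inf_{[0,t]}X,\qquad J_t=\{r\in(0,t]:X_{r-}<I^r_t\}.$$

The height process $H$ of [LL, DL] is the standard lower semicontinuous version of the limit in probability
$$H_t=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_0^t\mathbf 1_{\{X_r<I^r_t+\varepsilon\}}\,dr.\tag{1}$$
It codes a forest of $\psi$-Lévy trees, and it need not be continuous. The set $J_t$ lists the nodes of infinite degree on the ancestral line of $t$. The exploration process is
$$\rho_t=\beta\,\mathrm{Leb}|_{[0,H_t]}+\sum_{r\in J_t}(I^r_t-X_{r-})\,\delta_{H_r}.$$

Let $\mathcal M$ be the space of finite measures on $\mathbb R_+$, with the weak topology. For $\mu\in\mathcal M$, write $|\mu|$ for its mass and $H(\mu)$ for the supremum of its support, with $H(0)=0$. Erasing mass $x$ from the top of $\mu$ gives the measure $k_x\mu$ defined by
$$k_x\mu([0,h])=\mu([0,h])\wedge(|\mu|-x)^+.$$
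If $H(\mu)<\infty$, the concatenation $[\mu,\nu]$ is $\mu$ plus the translate of $\nu$ by $H(\mu)$. We set $[\mu,0]=\mu$ for every $\mu$. The exploration process started from $\mu$ is
$$\rho^\mu_t=[k_{-I_t}\mu,\rho_t].\tag{2}$$

### The marks

Fix $\alpha_1\ge0$ and a measurable $p:(0,\infty)\to[0,1]$ with $\int\ell\,p(\ell)\,\pi(d\ell)<\infty$. Given $X$, there are two independent families of marks.

* **Node marks.** Each jump time $r$ is marked, independently of the others, with probability $p(\Delta_r)$.
* **Skeleton marks.** The marks on the ancestral line of $t$ form a point measure $m_t$ on $[0,H_t)$, called the Poisson snake. Given $X$, the process $m$ is Markov and $m_0=0$. For $s<t$, the measure $m_t$ consists of the points of $m_s$ below $b(s,t)$ and of a fresh Poisson process of rate $\alpha_1$ on $[b(s,t),H_t)$. Here
$$b(s,t)=H(k_{X_s-I^s_t}\rho_s)=\inf_{[s,t]}H$$
is the height of the last common ancestor of $s$ and $t$.

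Let $\xi_t=1$ if $m_t=0$ and no $r\in J_t$ is marked, and let $\xi_t=0$ otherwise. We take $\xi$ jointly measurable and use no other regularity of it. Set
$$A_t=\int_0^t\xi_s\,ds,\qquad C_a=\inf\{t:A_t>a\}.$$
The pruned exploration process started from $\mu$ is $(\rho^\mu_{C_a})_{a\ge0}$. The initial measure carries no marks, so $C$ does not depend on $\mu$.

Let $\psi_0$ be the branching mechanism with parameters $(\alpha_0,\beta,\pi_0)$, where
$$\alpha_0=\alpha+\alpha_1+\int\ell\,p(\ell)\,\pi(d\ell),\qquad \pi_0=(1-p)\,\pi .$$
It satisfies the same assumptions as $\psi$. Write
$$Z_t=(-I_t,\rho_t),\qquad \tilde Z_a=Z_{C_a},$$
and let $Z^0$ be the process $Z$ built from $\psi_0$ instead of $\psi$.

**Theorem.** *Almost surely $A_\infty=\infty$, and $\tilde Z$ has the same law as $Z^0$. Consequently, for every $\mu\in\mathcal M$, the process $(\rho^\mu_{C_a})_{a\ge0}$ has the law of the $\psi_0$-exploration process started from $\mu$.*

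The second sentence is Theorem 3.3 of [ADV]. It is the precise form of their main result, Theorem 1.1, which says that the pruned tree is a $\psi_0$-Lévy tree.

## 2. Earlier work and what is new

Aldous and Pitman [AP] studied the pruning of Galton–Watson trees. For continuum trees, Abraham and Serlet [AS] treated the quadratic case, and Abraham and Delmas [AD1] treated node marks with $\beta=0$. The general theorem is due to Abraham, Delmas and Voisin [ADV].

I know of no other proof in that generality. Later papers such as [AD2, ADH] quote the theorem from [ADV]. He and Winkel [HW] obtain two particular pruning schemes as Gromov–Hausdorff limits of discrete ones, under the extra assumption $\int^\infty d\lambda/\psi(\lambda)<\infty$.

The proof in [ADV] has five stages:

1. An analysis of the clock $A$ under the excursion measure.
2. A special Markov property, proved with a Poisson mesh of stopping times and a passage to the limit. This is by far the longest stage.
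3. A martingale problem for the total mass of the pruned process.
4. A computation of resolvents, using time reversal of the marked exploration process.
5. An appeal to uniqueness of recurrent extensions of a Markov process.

**What is new is the proof.** The resolvent of the pruned process is hard to compute because it contains the factor $e^{-qA_t}$, which depends on all the marks seen before time $t$. We compute it only at $q=0$, where this factor disappears and a single ancestral line is involved. Recording $-I$ alongside $\rho$ makes the resulting potential measure $\sigma$-finite. One line of convolution algebra then gives every $q>0$.

This removes stages 1, 2, 3 and 5, and the time reversal in stage 4. The strong Markov property of the marked process is not needed either. The special Markov property, which has independent interest, is neither used nor reproved.

Two ideas are borrowed. The Poisson thinning in Lemma 3 and the final inversion of Laplace transforms also appear in [ADV, §5.2]. The principle behind Lemma 4, that a potential kernel determines its resolvent, is classical and goes back to Hunt [Hu]. Both arguments are given in full, and no result of [ADV] is used.

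## 3. Three standard facts about the unpruned process

These facts come from Duquesne and Le Gall [DL]. They involve no marks, and the proof in [ADV] also relies on them. For a process $Y$ built from $X$, write $Y^{(s)}$ for the same process built from $X^{(s)}=(X_{s+t}-X_s)_{t\ge0}$.

**(F1) Regularity** [DL, §1.2]. The process $\rho$ is adapted and càdlàg. It satisfies $|\rho_t|=X_t-I_t$ and $H(\rho_t)=H_t$, and $\rho_t=0$ if and only if $H_t=0$. For each fixed $t$, $H_t<\infty$ a.s.

**(F2) Shift identity** [DL, proof of Proposition 1.2.3]. If $s$ is a constant or a finite stopping time, then a.s., for all $t>0$,
$$\rho_{s+t}=\big[k_{-I^{(s)}_t}\rho_s,\ \rho^{(s)}_t\big].$$

**(F3) One ancestral line** [DL, Proposition 3.1.3]. Let $\Pi_t=\sum_{r\in J_t}\delta_{(H_r,\,\Delta_r,\,I^r_t-X_{r-})}$. Let $\mathcal N_h$ be a Poisson measure with intensity $\mathbf 1_{[0,h]}(y)\,dy\,\pi(d\ell)\,\mathbf 1_{[0,\ell]}(u)\,du$. For measurable $F\ge0$,
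$$\mathbb E\int_0^\infty F(-I_t,H_t,\Pi_t)\,dt=\int_0^\infty dx\int_0^\infty dh\;e^{-\alpha h}\,\mathbb E F(x,h,\mathcal N_h).$$

Note that $\rho_t=R(H_t,\Pi_t)$, where
$$R\Big(h,\sum_j\delta_{(y_j,\ell_j,u_j)}\Big)=\beta\,\mathrm{Leb}|_{[0,h]}+\sum_ju_j\delta_{y_j}.$$

*On the form of (F3).* In [DL] it is stated under the excursion measure $\mathbb N$ of $X-I$. Summing over the excursions, which are indexed by the local time $-I$, gives the integral $dx$.

It is also stated there for the pair $(\rho_t,\eta_t)$, where $\eta_t$ is defined like $\rho_t$ with $\ell_j-u_j$ in place of $u_j$. This pair determines $(H_t,\Pi_t)$ because the heights $H_r$, $r\in J_t$, are distinct. To see this, take $r<r'$ in $J_t$ and apply (F2) between $r$ and $r'$. The erased mass is less than the atom $\Delta_r$ at the top of $\rho_r$, and the added measure is nonzero. So $H_{r'}>H_r$ by (F1).

## 4. Proof of the theorem

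### The semigroup

Let $S=\{(x,\mu)\in\mathbb R_+\times\mathcal M:H(\mu)<\infty\}$. Read $(x,\mu)$ as the instruction "erase mass $x$ from the top, then put $\mu$ on top". Following one instruction by another gives the measurable product
$$(x,\mu)(y,\nu)=\big(x+(y-|\mu|)^+,\ [k_y\mu,\nu]\big).$$

This product is associative. Indeed, concatenation is associative, $k_xk_y=k_{x+y}$, and $k_u[\mu,\nu]=[k_{(u-|\nu|)^+}\mu,k_u\nu]$. So both bracketings of $(x,\mu)(y,\nu)(u,\theta)$ have second coordinate $[k_{y+(u-|\nu|)^+}\mu,[k_u\nu,\theta]]$. The first coordinates then agree, because $(x,\mu)\mapsto|\mu|-x$ turns products into sums.

We have $-I_{s+t}=-I_s+\big(-I^{(s)}_t-(X_s-I_s)\big)^+$. Together with (F1) and (F2), this shows that for fixed $s$ and $t$, almost surely,
$$Z_t\in S\qquad\text{and}\qquad Z_{s+t}=Z_s\,Z^{(s)}_t.\tag{3}$$

### The probability of seeing no mark

Put
$$w_t=e^{-\alpha_1H_t}\prod_{r\in J_t}\big(1-p(\Delta_r)\big).$$
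The next lemma is all that we need about the marks.

**Lemma 1.** *Let $0=t_0<t_1<\dots<t_n$ and $h_i=t_i-t_{i-1}$. Then*
$$\mathbb E[\xi_{t_1}\cdots\xi_{t_n}\mid X]=\prod_{i=1}^n w^{(t_{i-1})}_{h_i}.$$

*Proof.* The measures $m_{t_1},\dots,m_{t_n}$ all vanish exactly when the $n$ fresh Poisson processes are all empty. By (F2), the $i$-th one lives on an interval of length $H_{t_i}-b(t_{i-1},t_i)=H^{(t_{i-1})}_{h_i}$. This gives the exponential factors.

For $s<t$ we have $J_t\cap(0,s]\subset J_s$. Hence $\bigcup_iJ_{t_i}$ is the disjoint union of the sets
$$J_{t_i}\cap(t_{i-1},t_i]=t_{i-1}+J^{(t_{i-1})}_{h_i}.$$
The probability that none of these times is marked gives the remaining factors. ∎

### The pruned process has independent stationary increments

We do not yet know that $A_\infty=\infty$. For $a\ge A_\infty$, send $\tilde Z_a$ to a cemetery point, at which all functions vanish. Define measures on $S$ by
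$$P_a=\mathbb P(\tilde Z_a\in\cdot\,),\qquad P^0_a=\mathbb P(Z^0_a\in\cdot\,).$$

On $[0,A_\infty)$, the map $a\mapsto C_a$ is strictly increasing, satisfies $A_{C_a}=a$, and sends Lebesgue measure to $\xi_t\,dt$. So for measurable $f\ge0$,
$$\int_0^\infty\mathbb E[\xi_t\,f(A_t,Z_t)]\,dt=\int_0^\infty da\int_S P_a(dz)\,f(a,z).\tag{4}$$

**Lemma 2.** *For $\mathbf a\in\mathbb R_+^n$, write $s_i=a_1+\dots+a_i$. For every measurable $F\ge0$,*
$$\int_{\mathbb R_+^n}\mathbb E F(\mathbf a;\tilde Z_{s_1},\dots,\tilde Z_{s_n})\,d\mathbf a=\int_{\mathbb R_+^n}d\mathbf a\int_{S^n}\prod_{i=1}^nP_{a_i}(dz_i)\,F(\mathbf a;z_1,z_1z_2,\dots,z_1\cdots z_n).\tag{5}$$
*The same identity holds for $Z^0$ and $P^0$.*

*Proof.* Fix $t_i$ and $h_i$ as in Lemma 1. We claim that, for bounded measurable $f_i$,
$$\mathbb E\prod_{i=1}^n\xi_{t_i}\,f_i\big(A_{t_i}-A_{t_{i-1}},\,Z^{(t_{i-1})}_{h_i}\big)=\prod_{i=1}^n\mathbb E\big[\xi_{h_i}\,f_i(A_{h_i},Z_{h_i})\big].\tag{6}$$
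Each side is the integral of $\bigotimes_i f_i$ against a finite measure on $\prod_i([0,h_i]\times S)$. To show that these two measures are equal, it suffices by the Weierstrass theorem to take $f_i(a,z)=a^{j_i}g_i(z)$, with integers $j_i\ge0$ and bounded measurable $g_i$.

Write $(A_{t_i}-A_{t_{i-1}})^{j_i}$ as the integral of a product of $j_i$ values of $\xi$ at times in $(t_{i-1},t_i)$. Expand $A_{h_i}^{j_i}$ in the same way. By Fubini's theorem, it is enough to prove that
$$\mathbb E\prod_{i=1}^n\Big(g_i\big(Z^{(t_{i-1})}_{h_i}\big)\prod_{u\in D_i}\xi_{t_{i-1}+u}\Big)=\prod_{i=1}^n\mathbb E\Big[g_i(Z_{h_i})\prod_{u\in D_i}\xi_u\Big]\tag{7}$$
for all finite sets $D_i\subset(0,h_i]$ with $h_i\in D_i$.

By Lemma 1, $\mathbb E[\prod_{u\in D_i}\xi_u\mid X]$ is a function $W_i(X)$ of the path of $X$ on $[0,h_i]$. Now apply Lemma 1 to the whole set $\bigcup_i(t_{i-1}+D_i)$. This set contains $t_1,\dots,t_n$, so the factors group into blocks and their product is $\prod_iW_i(X^{(t_{i-1})})$. The paths $X^{(t_{i-1})}|_{[0,h_i]}$ are independent and distributed as $X|_{[0,h_i]}$. This proves (7), and hence the equality of the two measures in (6).

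Integrate the function $F(\mathbf a;z_1,z_1z_2,\dots,z_1\cdots z_n)$ against both measures. By (3), the left side becomes
$$\mathbb E\big[\xi_{t_1}\cdots\xi_{t_n}\,F\big((A_{t_i}-A_{t_{i-1}})_{i\le n};\,Z_{t_1},\dots,Z_{t_n}\big)\big].$$
Finally, integrate over $h_1,\dots,h_n>0$. Substituting $t_i=C_{s_i}$ on the left, and using (4) in each factor on the right, gives (5).

The statement for $Z^0$ is the special case with mechanism $\psi_0$ and no marks. ∎

### The potential measures agree

**Lemma 3.** *The measures $\int_0^\infty P_a\,da$ and $\int_0^\infty P^0_a\,da$ are equal and $\sigma$-finite.*

*Proof.* Let $f\ge0$ be measurable, and write $\mathcal N_h=\sum_j\delta_{(y_j,\ell_j,u_j)}$. By (4), Lemma 1 with $n=1$, and (F3),
$$\begin{aligned}\int_0^\infty P_a(f)\,da&=\mathbb E\int_0^\infty w_t\,f(Z_t)\,dt\\&=\int_0^\infty dx\int_0^\infty dh\;e^{-(\alpha+\alpha_1)h}\;\mathbb E\Big[f\big(x,R(h,\mathcal N_h)\big)\prod_j\big(1-p(\ell_j)\big)\Big].\end{aligned}$$

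The last product is the conditional probability that no atom of $\mathcal N_h$ is marked, when atom $j$ is marked independently with probability $p(\ell_j)$. The marked and unmarked atoms form independent Poisson measures. The marked one has total intensity $h\int\ell\,p(\ell)\,\pi(d\ell)$. The unmarked one, $\mathcal N^0_h$, has the intensity of $\mathcal N_h$ with $\pi_0$ in place of $\pi$. Therefore
$$\int_0^\infty P_a(f)\,da=\int_0^\infty dx\int_0^\infty dh\;e^{-\alpha_0h}\;\mathbb E f\big(x,R(h,\mathcal N^0_h)\big).$$

By (F3) for $\psi_0$, the right side equals $\int_0^\infty P^0_a(f)\,da$. Also by (F3), the set $\{x\le N,\ H(\mu)\le N\}$ has measure at most $N^2$. These sets cover $S$. ∎

Call this common measure $G$.

### The potential measure determines the resolvent

For $q>0$, put
$$U_q=\int_0^\infty e^{-qa}P_a\,da,\qquad V_q=\int_0^\infty e^{-qa}P^0_a\,da .$$

**Lemma 4.** *$U_q=V_q$ for every $q>0$.*

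*Proof.* Let $*$ denote convolution of measures on $S$. It is associative by Tonelli's theorem.

Take $n=2$ and $F(\mathbf a;z,z')=qe^{-qa_2}f(z')$ in (5). The left side is $\int_0^\infty(1-e^{-qa})P_a(f)\,da$, and the right side is $q\,(G*U_q)(f)$. Do the same for $Z^0$, with $e^{-qa_1}$ in place of $e^{-qa_2}$. By Lemma 3, we obtain
$$G=U_q+q\,G*U_q,\qquad G=V_q+q\,V_q*G.\tag{8}$$
Using the first identity and then the second,
$$V_q*G=V_q*U_q+q\,V_q*G*U_q=G*U_q.$$
So the two convolution terms in (8) are equal. We may cancel them on every set of finite $G$-measure. Since $G$ is $\sigma$-finite, $U_q=V_q$. ∎

### Conclusion

Lemma 4 gives
$$\int_0^\infty e^{-a}\,\mathbb P(A_\infty>a)\,da\ge U_1(S)=V_1(S)=1.$$
Hence $A_\infty=\infty$ a.s. So $C$ is finite, nondecreasing and right-continuous, and $\tilde Z$ is càdlàg.

Let $\Phi\ge0$ be bounded and continuous on $(\mathbb R_+\times\mathcal M)^n$, and let $q_1,\dots,q_n>0$. By (5),
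$$\int_{\mathbb R_+^n}e^{-\sum_iq_ia_i}\,\mathbb E\Phi(\tilde Z_{s_1},\dots,\tilde Z_{s_n})\,d\mathbf a=\int_{S^n}\prod_{i=1}^nU_{q_i}(dz_i)\,\Phi(z_1,z_1z_2,\dots,z_1\cdots z_n).$$
The same formula holds for $Z^0$, with $V_{q_i}=U_{q_i}$. By uniqueness of Laplace transforms,
$$\mathbb E\Phi(\tilde Z_{s_1},\dots,\tilde Z_{s_n})=\mathbb E\Phi(Z^0_{s_1},\dots,Z^0_{s_n})$$
for almost every $\mathbf a$. By right-continuity, this holds for every $\mathbf a\in\mathbb R_+^n$. Thus $\tilde Z$ and $Z^0$ have the same law.

Finally, apply the measurable map $(x,\nu)\mapsto[k_x\mu,\nu]$ to both processes. By (2), it sends $\tilde Z$ to $(\rho^\mu_{C_a})_{a\ge0}$, and $Z^0$ to the $\psi_0$-exploration process started from $\mu$. The theorem is proved. ∎

## 5. A complement: one tree and the joint law of the sizes

This section is not needed for the theorem. It gives the version for a single tree. It also recovers Proposition 6.1 of [ADV], which is deduced there from the special Markov property. We use an exponential change of measure instead; related changes of measure are applied to pruned trees in [AD2].

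Mark an excursion under $\mathbb N$ by the rules of Section 1, and let $\sigma$ be its length.

**Corollary.**

(a) *For $\gamma,\kappa\ge0$,*
$$\mathbb N\big[1-e^{-\psi(\gamma)\sigma-\kappa A_\sigma}\big]=\psi_0^{-1}\big(\kappa+\psi_0(\gamma)\big).$$

(b) *Under $\mathbb N$, the path $(\rho_{C_a})_{0\le a<A_\sigma}$ is distributed according to the excursion measure of the $\psi_0$-exploration process.*

*Proof.* Under $\mathbb P$, the marked excursions, indexed by $-I$, form a Poisson process with intensity $dx\,\mathbb N$. Let $\tau_x=\inf\{t:-I_t>x\}$. Then $A_{\tau_x}$ is the first passage time above $x$ of the first coordinate of $\tilde Z$. So the theorem and the first passage formula [B, Theorem VII.1] give
$$\mathbb Ee^{-\kappa A_{\tau_x}}=e^{-x\psi_0^{-1}(\kappa)}.\tag{9}$$

(a) Let $\mathbb P^\gamma$ be the model with exponent $\psi(\gamma+\cdot)-\psi(\gamma)$ and the same $\alpha_1$ and $p$. Its Lévy measure is $e^{-\gamma\ell}\pi(d\ell)$. From
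$$\psi_0(\lambda)=\psi(\lambda)+\alpha_1\lambda+\int(1-e^{-\lambda\ell})\,p(\ell)\,\pi(d\ell)$$
we see that its pruned exponent is $\psi_0(\gamma+\cdot)-\psi_0(\gamma)$.

By the Esscher transform, the law of $X$ stopped at $\tau_x$ under $\mathbb P^\gamma$ has density $e^{\gamma x-\psi(\gamma)\tau_x}$ with respect to its law under $\mathbb P$. Formula (1) does not involve $\psi$. So, by Lemma 1, the conditional moments of $A_{\tau_x}$ given $X$ are the same functions of the stopped path in both models. They determine the conditional law, since $A_{\tau_x}\le\tau_x$.

Write $v$ for the left side of (a). The exponential formula, and (9) under $\mathbb P^\gamma$, give
$$e^{\gamma x-vx}=\mathbb E\,e^{\gamma x-\psi(\gamma)\tau_x-\kappa A_{\tau_x}}=\mathbb E^\gamma e^{-\kappa A_{\tau_x}}=e^{-x\left(\psi_0^{-1}(\kappa+\psi_0(\gamma))-\gamma\right)}.$$
This proves (a).

(b) By (a),
$$\mathbb N\big[(1-e^{-\psi(1)\sigma})\,e^{-\kappa A_\sigma}\big]=\psi_0^{-1}\big(\kappa+\psi_0(1)\big)-\psi_0^{-1}(\kappa).$$
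This tends to $0$ as $\kappa\to\infty$, because $\psi_0'(\infty)=\infty$. Hence $A_\sigma>0$ holds $\mathbb N$-a.e.

The pruned excursion with index $x$ is the second coordinate of $\tilde Z$ on the nonempty interval $[A_{\tau_{x-}},A_{\tau_x})$. So the pruned excursions are obtained from $\tilde Z$ in the same way as the $\psi_0$-excursions are obtained from $Z^0$. By the theorem, these two Poisson processes have the same law, and hence the same intensity. ∎
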